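\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\SL}{{\rm SL}(2,{\mathbb C})}

\begin{document}

\title{Integrability and non-integrability of systems of interacting magnetic dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ classical magnetic dipoles that are fixed at arbitrary positions and precess
in their mutual fields and in a homogeneous external field. Schmidt, Schr\"oder, H\"agele
and Luban solved the equations of motion of two identical dipoles and expected that larger
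systems are not integrable. We determine all algebraic conserved quantities for every $N$,
every arrangement, all magnitudes of the moments and every field. If the dipoles lie on a
line and the field has no component transverse to it, these quantities are functions of the
energy and the axial angular momentum. In every other case they are functions of the energy
alone. Hence the pair in an axial or vanishing field is the only dipole system that is
completely integrable by algebraic integrals. The gyromagnetic factors are arbitrary, except
that they are assumed equal for a straight chain of three or more dipoles. The proof removes
the dipoles one by one, using the monodromy of a hypergeometric equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

Arrays of well separated single domain nanomagnets are commonly modeled by point dipoles
that interact only through their magnetic fields. For the smallest array, a pair of
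identical dipoles, Schmidt, Schr\"oder, H\"agele and Luban \cite{SSHL} obtained the general
solution of the equations of motion (eqm) in terms of elliptic functions. Their solution
rests on two conserved quantities, the energy and the axial component of the total moment.
In their outlook they expressed the expectation that for $N>2$ dipoles there are too few
conserved quantities for complete integrability. For rings of dipoles, spin waves and a
special exact solution were found later \cite{SSL}.

Counting geometric symmetries cannot decide this question, since classical spin systems may
have hidden integrals. Two spins with fully anisotropic exchange have no continuous
rotational symmetry but possess a second, quadratic integral \cite{M87,S88}. There are also
large classes of Heisenberg systems that are integrable by polynomial integrals
\cite{SS05,S21}. For dipoles the available evidence is numerical. Henner, Nepomnyashchy and
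Belozerova \cite{HNB} report positive Lyapunov exponents for four or more dipoles in a
strong field, but none in their runs with two or three. Dhar, Kundu and Saito \cite{DKS}
expect that an XXZ pair in a transverse field conserves only the energy. Rigorous
obstructions to additional integrals are known for two spins with a quadratic Hamiltonian,
that is, for the Euler equations on $so(4)$ \cite{F00,LYZ}, and in other settings such as
quantum spin chains \cite{Sh19} and trapped hard rods \cite{SDM}. We know of no such result
for classical precessing dipoles.

In this paper we find all algebraic conserved quantities of $N$ dipoles. The result is an
analogue of Bruns' theorem for the three body problem \cite{B87}. It needs no small parameter
and no genericity assumption, and thus covers regular chains, rings and finite lattices. Within
the class of algebraic functions it proves the expectation of \cite{SSHL}, in the stronger
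form that there is not even one hidden integral, and that of \cite{DKS} for the dipolar value
of the anisotropy.

Several of our tools are classical. The use of leading terms and of monodromy is due to
Ziglin \cite{Z82}, the reduction of homogeneous problems to hypergeometric equations to
Yoshida \cite{Y87}, and the formulation by algebraic groups follows Morales-Ruiz and Ramis
\cite{MR01}. What we add is an induction over $N$. For complex spins of length zero every
subsystem is invariant, and a suitably chosen dipole can be removed without decreasing the
number of conserved quantities.

Section \ref{sec:D} contains the eqm, the theorem and the solution of the integrable case.
The theorem is proved in section \ref{sec:N}. After explaining the method we treat the pair
(section \ref{sec:P}), further dipoles moving in its field (section \ref{sec:T}), the removal
of a dipole (section \ref{sec:R}) and the triangle (section \ref{sec:3}), and then return to
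the physical system (section \ref{sec:F}). Section \ref{sec:S} lists what remains open.
Appendix \ref{app:A} recalls the facts on monodromy that we need. Appendices \ref{app:B} and
\ref{app:C} contain the geometric calculations.

\section{Dynamics}\label{sec:D}

\subsection{Equations of motion}

Let $N\ge2$ dipoles be fixed at distinct points, with distances $r_{jk}$ and connecting unit
vectors $\bn_{jk}$. Dipole $j$ has the moment $g_j\bS_j$. Here the gyromagnetic factor
$g_j\neq0$ is real, and the spin vector $\bS_j$, the negative of the angular momentum, has
length $\ell_j>0$. With a homogeneous field $\bh$, the dimensionless energy is
\begin{equation}\label{H}
H=\sum_{j<k}J_{jk}\,\bS_j\cdot A_{jk}\bS_k-\sum_j g_j\,\bh\cdot\bS_j,\qquad
J_{jk}=\frac{g_jg_k}{r_{jk}^3},\qquad
A_{jk}{\mathbf v}={\mathbf v}-3(\bn_{jk}\cdot{\mathbf v})\,\bn_{jk}.
\end{equation}
The eqm read
\begin{equation}\label{eqm}
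\dot\bS_j=\bS_j\times\nabla_jH,\qquad\text{or}\qquad \dot F=\{F,H\}
\quad\text{with}\quad\{F,G\}=\sum_j\nabla_jF\cdot(\bS_j\times\nabla_jG).
\end{equation}
The system of \cite{SSHL} is the case $N=2$, $\bh=0$, $g_j=\ell_j=r_{12}=1$.

\subsection{Conserved quantities}

A function on the phase space, the product of the spheres $|\bS_j|=\ell_j$, is called
polynomial, rational or algebraic if it is such a function of the components of the $\bS_j$.
Its coefficients may be complex and may depend in any way on the parameters, including the
$\ell_j$. The system is called \emph{collinear} if all dipoles lie on one line, with direction
$\be$, and \emph{axial} if moreover $\bh\times\be=0$. An axial system conserves
\begin{equation}
M=\be\cdot\sum_j\bS_j .
\end{equation}

\begin{theorem}
Let $N\ge2$. If the system is collinear and $N\geq3$, assume $g_1=\dots=g_N$.
\begin{enumerate}
\item[(i)] If the system is axial, every polynomial, rational or algebraic conserved quantity
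is, respectively, a polynomial, rational or algebraic function of $H$ and $M$.
\item[(ii)] If the system is not axial, the same holds with $H$ alone in place of $H$ and $M$.
\end{enumerate}
\end{theorem}

The assumption on the $g_j$ is kept throughout the paper. It always holds if, as in
\cite{SSHL}, the dipoles have a common gyromagnetic ratio. Since there are $N$ degrees of
freedom, we obtain:

\begin{corollary}
The eqm \eqref{eqm} are completely integrable by algebraic conserved quantities if and only if
$N=2$ and $\bh\times\be=0$.
\end{corollary}

For $\bh=0$ the theorem also restricts analytic integrals of \eqref{eqm}, viewed as a system
on ${\mathbb R}^{3N}$.

\begin{corollary}
Let $\bh=0$, and let $F$ be conserved and real analytic on a connected open neighborhood of
$0\in{\mathbb R}^{3N}$. Then $F$ is functionally dependent on $|\bS_1|^2,\dots,|\bS_N|^2$, $H$
and, in the collinear case, $M$.
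\end{corollary}

\begin{proof}
The eqm are homogeneous, so each homogeneous term $F^{(n)}$ of the Taylor series is conserved.
Let $\Omega$ be the exterior product of the differentials of the listed functions. The theorem,
applied to all $\ell_j>0$, gives $dF^{(n)}\wedge\Omega=0$. Summation and analytic continuation
give $dF\wedge\Omega=0$.
\end{proof}

\subsection{Solution of the integrable case}

The integrable case is solved by the reduction used in \cite{SSHL,HNB}, which we record for
unequal dipoles. Let $\bh=h\be$, $J=J_{12}$, $z_a=\be\cdot\bS_a$, and let $\phi_a$ be the
azimuth of $\bS_a$. With $z_2=M-z_1$, the transverse part of the energy is
$Y=H+2Jz_1z_2+h(g_1z_1+g_2z_2)$, and \eqref{eqm} gives
\begin{equation}
\dot z_1^2=P(z_1)\equiv J^2(\ell_1^2-z_1^2)(\ell_2^2-z_2^2)-Y^2,\qquad
\dot\phi_1=\frac{z_1Y}{\ell_1^2-z_1^2}+2Jz_2+g_1h,
\end{equation}
and analogously for $\phi_2$. The polynomial $P$ is quartic. If $z_*=z_1(t_*)$ is a simple
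root of $P$, then by \cite[\S20.6]{WW}
\begin{equation}
z_1(t)=z_*+\frac{P'(z_*)}{4\wp(t-t_*)-P''(z_*)/6},
\end{equation}
where $\wp$ is formed with the invariants of $P$. The $\phi_a$ are elliptic integrals in $z_1$.

\section{Non-integrability}\label{sec:N}

\subsection{Methods}\label{sec:M}

For a vector ${\mathbf v}$ we write $v^\pm=v^x\pm iv^y$. Scalar products of complex vectors
are bilinear. We use rational coordinates $(z_j,\xi_j)$ of Dyson--Maleev type,
\begin{equation}\label{co}
S_j^+=(\ell_j-z_j)\xi_j,\quad S_j^-=\frac{\ell_j+z_j}{\xi_j},\quad S_j^z=z_j,\qquad
\{F,G\}=-i\sum_j\xi_j\Big(\frac{\partial F}{\partial\xi_j}\frac{\partial G}{\partial z_j}
-\frac{\partial F}{\partial z_j}\frac{\partial G}{\partial\xi_j}\Big).
\end{equation}
The bracket follows from $\{S^+,S^z\}=-iS^+$ and does not contain the $\ell_j$. The rational
functions on phase space form the field ${\mathbb C}(z_1,\xi_1,\dots,z_N,\xi_N)$, and the
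conserved ones form a subfield $L$. Rational functions are called \emph{independent} if they
are algebraically independent or, equivalently, if their differentials are linearly
independent at a general point.

By expanding $F(\lambda z,\xi)$ at $\lambda=\infty$ we write a rational $F\ne0$ as
\begin{equation}\label{lead}
F=F_0+F_1+\dots,\qquad F_0\neq0,
\end{equation}
where $F_m$ is homogeneous in the $z_j$, of degree $\deg F_0-m$. We call $F_0$ the
\emph{leading part}. The leading part $H_0$ of $H$ is the dipolar energy of the vectors
\begin{equation}\label{null}
\bS_j=z_j\,\bc(\xi_j),\qquad (c^+,c^-,c^z)=(-\xi,\,1/\xi,\,1),\qquad
\bc(\xi)\cdot\bc(\xi')=1-\frac12\Big(\frac{\xi}{\xi'}+\frac{\xi'}{\xi}\Big).
\end{equation}
The system with Hamiltonian $H_0$ will be called the \emph{null system}. It is \eqref{eqm}
with $\bh=0$, restricted to complex vectors with $\bS_j\cdot\bS_j=0$. In particular, it can be
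studied in any Cartesian frame. If $\{F,H\}=0$, then $\{F_0,H_0\}=0$. We use the following form
of Ziglin's lemma \cite{Z82}.

\begin{lemma}\label{L:Z}
If $L$ contains $m$ independent elements, then it contains $m$ elements whose leading parts
are independent.
\end{lemma}

\begin{proof}
Let $L_0$ be the field generated by the leading parts of the elements of $L$, and let $m_0$ be
its transcendence degree. Choose $2N-m_0$ of the coordinates that are algebraically independent
over $L_0$. They are also algebraically independent over $L$, because the terms of highest
degree in a non-trivial relation over $L$ would give a non-trivial relation over $L_0$. Hence
$m\le m_0$.
\end{proof}

Sections \ref{sec:P}--\ref{sec:3} deal only with the null system.

\subsection{The pair}\label{sec:P}

Whenever two dipoles are labeled $1$ and $2$, we choose the $z$-axis $\be$ from $1$ to $2$,
measure distances in units of $r_{12}$, and divide $H_0$ by $J_{12}$, which only rescales time.
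For the pair we use the variables
\begin{equation}
M=z_1+z_2,\qquad w=z_1/M,\qquad q=\xi_1/\xi_2,\qquad \xi=\xi_2 .
\end{equation}
By \eqref{co} and \eqref{null}, the Hamiltonian $E$ of the isolated null pair and its eqm are
\begin{gather}
E=-\tfrac12\,z_1z_2\,(q+4+q^{-1}),\label{E}\\
\dot w=-\frac i2\,Mw(1-w)(q-q^{-1}),\qquad
\dot\xi=-\frac{iE\,\xi}{M(1-w)},\qquad
\dot q=-iEq\Big(\frac1{z_1}-\frac1{z_2}\Big).\label{pair}
\end{gather}
The function $E$ has a simple zero at $q_0=\sqrt3-2$. The hypersurface $q=q_0$ is invariant
and is filled by the \emph{special solutions}
\begin{equation}\label{spec}
q=q_0,\qquad M,\ \xi\ \text{constant},\qquad \dot w=-i\sqrt3\,Mw(1-w).
\end{equation}
They are complex degenerations of the elliptic solutions of \cite{SSHL}.

\begin{lemma}\label{L:P}
Let $U$ be a rational function of the variables of the null pair.
\begin{enumerate}
\item[(a)] If $\dot U=0$, then $dU=\alpha\,dE+\beta\,dM$ with rational conserved $\alpha,\beta$.
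\item[(b)] If $\dot U=z_1\tau_1(\xi_1)+z_2\tau_2(\xi_2)$ with Laurent polynomials $\tau_1,\tau_2$,
then $\tau_1(q_0\xi)=\tau_2(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $q_0$ we can solve \eqref{E} for $q$ as a power series in $E/(z_1z_2)$. In the local
coordinates $(w,M,\xi,E)$ we thus have a Laurent series $U=\sum_{n\ge n_0}U_n(w,M,\xi)E^n$ with
rational coefficients, and
\[
\dot U=\big(-i\sqrt3\,Mw(1-w)+O(E)\big)\,\partial_wU-\frac{iE}{M(1-w)}\,\xi\partial_\xi U .
\]
Suppose that the $U_m$ with $m<n$ depend only on $M$, and that $\dot U$ has no term of order
$E^n$. Then $\partial_wU_n=0$, and the coefficient of $E^{n+1}$ in $\dot U$ is
\begin{equation}\label{rec}
-i\sqrt3\,Mw(1-w)\Big[\partial_wU_{n+1}+\frac{\xi\partial_\xi U_n}{\sqrt3\,M^2\,w(1-w)^2}\Big].
\end{equation}
The derivative of a rational function has no residues. If \eqref{rec} vanishes, the residue of
the bracket at $w=0$ therefore shows that $U_n$ also depends only on $M$.

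In case (a) this applies inductively to all $n$. Hence $dU=\alpha\,dE+\beta\,dM$ with uniquely
determined rational $\alpha,\beta$. The Lie derivative of this equation along the flow is
$0=\dot\alpha\,dE+\dot\beta\,dM$, so $\alpha$ and $\beta$ are conserved.

In case (b) the induction works for $n\le-2$. For $n=-1$ we still get $\partial_wU_{-1}=0$, and
\eqref{rec} equals $M\big(w\,\tau_1(q_0\xi)+(1-w)\tau_2(\xi)\big)$. The bracket has no residue
at $w=\infty$. Hence $\tau_1(q_0\xi)/(1-w)+\tau_2(\xi)/w$ has none either, which is the claim.
\end{proof}

\subsection{Test dipoles}\label{sec:T}

A \emph{test dipole} precesses in the field of other dipoles without acting on them. We
represent its null vector by a spinor $\psi=(\psi^1,\psi^2)$, with $S^+=-(\psi^1)^2$,
$S^-=(\psi^2)^2$ and $S^z=\psi^1\psi^2$. Then $\dot\bS=\bS\times\bB$ lifts to
\begin{equation}\label{spinor}
\dot\psi=-\frac i2\,\hat\bB\,\psi,\qquad
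\hat\bB=\begin{pmatrix}B^z&B^+\\B^-&-B^z\end{pmatrix},\qquad \hat\bB^2=\bB\cdot\bB .
\end{equation}
Let $j\ge3$ be a test dipole in the field of a special solution \eqref{spec}. For $a=1,2$, let
$r_a$ be the distance and $\bn_a$ the unit vector from dipole $a$ to dipole $j$, and put
\begin{equation}
\bc_1=\bc(q_0\xi),\quad \bc_2=\bc(\xi),\quad
\kappa_1=\frac{g_j}{g_2r_1^3},\quad \kappa_2=\frac{g_j}{g_1r_2^3},\quad
\bb_a=\frac{\kappa_a}{\sqrt3}\,A_{aj}\bc_a .
\end{equation}
Then $\bB=\sqrt3\,M\big(w\bb_1+(1-w)\bb_2\big)$. With $w$ as the independent variable,
\eqref{spinor} becomes the hypergeometric system
\begin{equation}\label{hyp}
\frac{d\psi}{dw}=\frac12\Big(\frac{\hat\bb_1}{1-w}+\frac{\hat\bb_2}{w}\Big)\psi .
\end{equation}
Its exponents at $w=1,0,\infty$ are $\pm\theta_1/2$, $\pm\theta_2/2$, $\pm\theta_3/2$, where
$\theta_1^2=\bb_1^2$, $\theta_2^2=\bb_2^2$ and $\theta_3^2=(\bb_1-\bb_2)^2$. Appendix
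\ref{app:B} shows that
\begin{align}
\theta_a&=\kappa_a\,\bn_a\cdot\bc_a\qquad(a=1,2),\label{th12}\\
\theta_3^2&=\theta_1^2+\theta_2^2+2X\theta_1\theta_2+\frac{2\kappa_2}{r_1}\theta_1
-\frac{2\kappa_1}{r_2}\theta_2-2\kappa_1\kappa_2,\qquad
X=\frac{3-r_1^2-r_2^2}{2r_1r_2}.\label{th3}
\end{align}
We write $\theta_a^{(j)}$ when the dipole has to be indicated. Let $\Gamma_j\subset\SL$ be the
Zariski closure of the monodromy group of \eqref{hyp}. Let $G\subset\prod_{j\ge3}\Gamma_j$ be
the Zariski closure of the joint monodromy group of all $N-2$ test dipoles. ``Generic $\xi$''
means all $\xi$ outside a countable set.

We call dipole $k$ \emph{removable} if two other dipoles can be labeled $1,2$ such that, for
generic $\xi$,
\begin{enumerate}
\item[(R1)] $\Gamma_k=\SL$, and
\item[(R2)] for each $j\notin\{1,2,k\}$ there is an $a\in\{1,2,3\}$ with
$\theta_a^{(j)}\notin\pm\theta_a^{(k)}+{\mathbb Z}$.
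\end{enumerate}
The following lemma is proved in Appendix \ref{app:C}.

\begin{lemma}\label{L:ex}
Every system with $N\ge3$ has a removable dipole. If the system is not collinear and $N\ge4$,
this dipole can be chosen such that the remaining system is not collinear.
\end{lemma}

The purpose of (R2) is to separate dipole $k$ from the other test dipoles. The argument is that
of the Goursat--Kolchin--Ribet criterion, see \cite[\S1.8]{K90}.

\begin{lemma}\label{L:G}
If (R1) and (R2) hold, then $G$ contains all tuples $\gamma$ with $\gamma_k\in\SL$ and
$\gamma_j=1$ for $j\ne k$.
\end{lemma}

\begin{proof}
For a set $I$ of test dipoles with $k\notin I$, let
$W_I=\{\gamma_k:\gamma\in G,\ \gamma_j=1\text{ for all }j\in I\}$. The projection of $G$ to
each $\Gamma_j$ is onto. By (R1), $W_\emptyset=\SL$, and each $W_I$ is a closed normal subgroup
of $\SL$.

Suppose that $W_{\{j\}}\neq\SL$. Then $W_{\{j\}}\subset\{\pm1\}$, and
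$\gamma_j\mapsto\pm\gamma_k$ is a surjective homomorphism of algebraic groups
$\Gamma_j\to\SL/\{\pm1\}$. For dimensional reasons $\Gamma_j=\SL$. All automorphisms of the Lie
algebra $sl(2,{\mathbb C})$ are inner, so the homomorphism is a conjugation. Thus
${\rm tr}\,\gamma_j=\pm{\rm tr}\,\gamma_k$ on $G$. The local monodromies have traces
$2\cos\pi\theta_a$, so this contradicts (R2).

Hence $W_{\{j\}}=\SL$ for all $j\neq k$. Since $W_{I\cup I'}\supset[W_I,W_{I'}]$ and $\SL$ is
its own commutator group, $W_I=\SL$ for all $I$.
\end{proof}

\subsection{Removal of a dipole}\label{sec:R}

Let $k$ be removable. Write $H_0=H_0'+V$, where $V$ is the interaction of dipole $k$ with the
others. Let $K'$ be the field of rational functions of the other dipoles, and $\{\,,\}'$ their
part of the bracket. The time derivative in the null system splits as
\begin{equation}\label{split}
\dot U=\D U+\{U,V\}' ,
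\end{equation}
where $\D$ is the time derivative when $k$ is treated as a test dipole. The operator $\D$
preserves the degree in $z_k$, and the second term raises it by one.

Let $Q$ be a \emph{form}, that is, a homogeneous polynomial in $\psi_k$, with coefficients in
$K'$. Then $\D Q$ is a form of the same degree. We call $Q$ \emph{invariant} if $\D Q$ is a
multiple of $Q$. We write this as $Q\wedge\D Q=0$, the exterior product being that of the
coefficient vectors. Invariance is not affected if all coefficients are multiplied by a common
non-zero function.

\begin{lemma}\label{L:Q}
Let $k$ be removable.
\begin{enumerate}
\item[(a)] There is no non-zero invariant form of positive degree. The same is true for the
reduced system in which $q=q_0$ and all dipoles $j\geq3$ are test dipoles, with coefficients
rational in $w,M,\xi$ and the $\psi_j$, $j\neq k$.
\item[(b)] Let $R\in K'(\psi_k)$ be homogeneous in $\psi_k$. If $\D R$ is a polynomial in
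$\psi_k$, then so is $R$. If $\D R=0$, then $R\in K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q\ne0$ be invariant and of positive degree. For $j\notin\{1,2,k\}$ substitute
$\bS_j=\epsilon\,\bS(\psi_j)$. Then $\D=\D_0+\epsilon\D_1$, where $\D_0$ treats all $j\ge3$ as
test dipoles. The lowest coefficient of the Laurent series of $Q$ in $\epsilon$ is invariant
under $\D_0$. Multiply it by a power of $q-q_0$ such that it is regular and not identically zero
on $q=q_0$, and restrict it to this invariant hypersurface. The result is an invariant form of
the reduced system. It thus suffices to treat that system.

After clearing denominators, the coefficients of $Q$ are polynomials in $w,M,\xi$ and the
$\psi_j$, $j\neq k$. Fix $M\ne0$, a generic $\xi$, a base point $w_0\neq0,1$ and spinors
$\psi_j$ such that $Q(w_0,\psi_j;\,\cdot\,)\neq0$. Let $\Psi_j(w)$ be the fundamental matrices
of \eqref{hyp} with $\Psi_j(w_0)=1$, and consider the form
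\[
v(w)=Q\big(w,\Psi_j(w)\psi_j;\ \Psi_k(w)\,\cdot\,\big).
\]
Invariance gives $v\wedge dv/dw=0$. Hence $v(w)\wedge v(w_0)=0$ near $w_0$, and by analytic
continuation along every path. For closed paths this says
\[
Q(w_0,\gamma_j\psi_j;\,\gamma_k\,\cdot\,)\wedge Q(w_0,\psi_j;\,\cdot\,)=0
\]
for all $\gamma$ in the monodromy group. This condition is polynomial in $\gamma$ and therefore
holds on $G$. By Lemma \ref{L:G}, the zeros of $v(w_0)$ on the projective line form a finite
non-empty set that is invariant under $\SL$. This is impossible.

(b) Write $R=P/Q$ with coprime forms. From $Q\,\D P-P\,\D Q=Q^2\,\D R$ it follows that $Q$
divides $\D Q$. By (a), $Q$ has degree zero. If $\D R=0$ and $R\ne0$, the same applies to $1/R$.
\end{proof}

\begin{lemma}\label{L:R}
Let $k$ be removable, and let $U$ be rational with $\dot U=\sum_jz_j\tau_j(\xi_j)$, where the
$\tau_j$ are Laurent polynomials, possibly zero. Then $U$ has no pole along $z_k=0$. Its
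restriction to $z_k=0$ lies in $K'$ and satisfies the corresponding equation for the system
without $k$. In particular, restriction embeds the field of rational conserved quantities into
that of the smaller system.
\end{lemma}

\begin{proof}
Expand $U$ in powers of $z_k$, and let $U^{(m)}$ denote the term of degree $m$. It is homogeneous
of degree $2m$ in $\psi_k$. If the lowest term had $m<0$, then \eqref{split} would give
$\D U^{(m)}=0$, contrary to Lemma \ref{L:Q}(b). Hence there is no pole, and
$\D U^{(0)}=\sum_{j\ne k}z_j\tau_j(\xi_j)$. By Lemma \ref{L:Q}(b), $U^{(0)}$ is a form of degree
zero, so $U^{(0)}\in K'$. Finally, on conserved quantities restriction is a homomorphism of
fields and hence injective.
\end{proof}

\subsection{The triangle}\label{sec:3}

A dipole off the axis destroys the second integral of the pair. This follows from a first order
argument in the manner of Poincar\'e.

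\begin{lemma}\label{L:3}
For three non-collinear dipoles, every rational conserved quantity of the null system is
dependent on $H_0$.
\end{lemma}

\begin{proof}
Label the dipoles such that $3$ is removable. Then $H_0=E+V$, and $M$ still denotes $z_1+z_2$.
Suppose that $F$ is conserved and independent of $H_0$. By Lemma \ref{L:R},
$F=F^{(0)}+F^{(1)}+\dots$ in powers of $z_3$, where $F^{(0)}$ is conserved for the pair and
independent of $E$. By Lemma \ref{L:P}(a), $dF^{(0)}=\alpha\,dE+\beta\,dM$ with $\beta\ne0$ and
$\D\alpha=\D\beta=0$. Since $\D V=\{V,E\}$, the terms of degree one in \eqref{split} give
$\D F^{(1)}=\alpha\,\D V+\beta\{V,M\}$. Thus
\begin{equation}\label{coh}
\D U=\{V,M\}=-i\xi\partial_\xi V\qquad\text{for}\quad U=(F^{(1)}-\alpha V)/\beta ,
\end{equation}
where $\partial_\xi$ is taken at fixed $w,M,q,\bS_3$.

By Lemma \ref{L:Q}(b), $U$ is a quadratic form in $\psi_3$. That is, $U=\bu\cdot\bS_3$ with
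$\bu$ rational in the variables of the pair. If $\bu$ had a pole of order $m\geq1$ along
$q=q_0$, then $E^mU$ would restrict to a non-zero form annihilated by $\D$, contrary to Lemma
\ref{L:Q}(a). We may therefore restrict \eqref{coh} to the special solutions. This gives
\begin{equation}\label{res}
\frac{d}{dw}(\bu\cdot\bS)=\xi\Big(\frac{\partial_\xi\bb_1}{1-w}+\frac{\partial_\xi\bb_2}{w}\Big)\cdot\bS
\qquad\text{whenever}\qquad
\frac{d\bS}{dw}=-i\Big(\frac{\bb_1}{1-w}+\frac{\bb_2}{w}\Big)\times\bS .
\end{equation}
Null vectors span ${\mathbb C}^3$, so by linearity this holds for all solutions $\bS(w)$.

Dipole $3$ is off the axis, so $\theta_2$ is a non-constant function of $\xi$ by \eqref{th12}.
For generic $\xi$ it is not an integer. The map $\bS\mapsto-i\bb_2\times\bS$ has the eigenvalues
$0,\pm\theta_2$. Hence there is a solution $\bS(w)$ that is holomorphic at $w=0$ with
$\bS(0)=\bb_2$. For this solution $\bu\cdot\bS$ is meromorphic at $w=0$, so its derivative has no
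residue there. By \eqref{res}, $0=\bb_2\cdot\partial_\xi\bb_2=\theta_2\,\partial_\xi\theta_2$ for
generic $\xi$, a contradiction.
\end{proof}

\subsection{Proof of the theorem}\label{sec:F}

\subsubsection{Number of conserved quantities}

By Lemmas \ref{L:ex} and \ref{L:R}, a non-collinear null system can be reduced to a triangle, and
a collinear one to a pair, without decreasing the number of independent rational conserved
quantities. By Lemmas \ref{L:3} and \ref{L:P}(a), this number is at most $1$ and $2$,
respectively. Lemma \ref{L:Z} transfers both bounds to the physical system, for all $\ell_j$ and
all $\bh$.

\subsubsection{Collinear systems in an oblique field}

Let the system be collinear along the $z$-axis, with $h^+h^-\neq0$. Suppose that $L$ has two
independent elements. By Lemma \ref{L:Z}, some $F\in L$ has a leading part $F_0$ independent of
$H_0$. The null system conserves $H_0$ and $M=\sum_jz_j$ and no third independent rational
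quantity. Hence $dF_0=\alpha\,dH_0+\beta\,dM$ with $\beta\neq0$. As in Lemma \ref{L:P}(a),
$\alpha$ and $\beta$ are rational and conserved in the null system.

In the notation \eqref{lead}, the next order of $\{F,H\}=0$ is $\{F_1,H_0\}+\{F_0,H_1\}=0$. For
$U=(F_1-\alpha H_1)/\beta$ this means
\begin{equation}
\{U,H_0\}=\{H_1,M\}=\sum_jg_jz_j\,\tau(\xi_j),\qquad
\tau(\xi)=-\frac i2\Big(h^-\xi+\frac{h^+}{\xi}\Big).
\end{equation}
Here only the Zeeman term contributes, because the dipolar part of $H$ commutes with $M$ in each
degree. By Lemmas \ref{L:ex} and \ref{L:R} we can remove all but two dipoles. Lemma \ref{L:P}(b)
then gives $g_1\tau(q_0\xi)=g_2\tau(\xi)$, that is, $g_1q_0=g_2=g_1/q_0$. This is false, since
$q_0^2\ne1$.

\subsubsection{Form of the conserved quantities}

Put $\Phi=(H,M)$ and $m=2$ in the axial case, and $\Phi=H$ and $m=1$ otherwise. We have shown that
$L$ is algebraic over ${\mathbb C}(\Phi)$. Let ${\mathcal P}$ be the product of the complex
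spheres $\bS_j\cdot\bS_j=\ell_j^2$. We construct an affine map
$\sigma:{\mathbb C}^m\to{\mathcal P}$ with $\Phi\circ\sigma={\rm id}$.

For $m=1$, fix general values of all coordinates \eqref{co} except $z_1$. Then $\bS_1$ and $H$ are
non-constant affine functions of $z_1$, which defines $\sigma$. For $m=2$, put $\bS_j=\ell_j\be$
for $j\ge3$, $\xi_2=1$ and $\xi_1=q_0^{\pm1}$. The term $z_1z_2$ drops out of $H$, and
\[
H=\pm\sqrt3\,J_{12}(\ell_1z_2-\ell_2z_1)+\eta_1z_1+\eta_2z_2+\text{const},\qquad
M=z_1+z_2+\text{const},
\]
with constants $\eta_1,\eta_2$ that do not depend on the sign. Since $\ell_1+\ell_2\ne0$, the map
$(z_1,z_2)\mapsto(H,M)$ is invertible for at least one sign. This defines $\sigma$.

The variety ${\mathcal P}$ is smooth, so its local ring along $\sigma({\mathbb C}^m)$ is
integrally closed. This ring contains ${\mathbb C}(\Phi)$ and therefore $L$. Thus
$F\mapsto F\circ\sigma$ is a well defined homomorphism on the field $L$, and hence injective. The
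functions $F$ and $(F\circ\sigma)(\Phi)$ have the same image, so
\begin{equation}
F=(F\circ\sigma)(\Phi)\qquad\text{for all }F\in L.
\end{equation}
This proves the rational statement. It also proves the polynomial one, since $F\circ\sigma$ is a
polynomial if $F$ is.

Finally, let $F$ be algebraic and conserved, with minimal equation
$F^n+a_1F^{n-1}+\dots+a_n=0$ over the rational functions. Its time derivative is an equation of
lower degree with coefficients $\dot a_1,\dots,\dot a_n$, which must vanish. Hence all $a_l$ lie
in $L={\mathbb C}(\Phi)$. This completes the proof. \hfill$\square$

\section{Summary and Outlook}\label{sec:S}

We have determined the algebraic conserved quantities of $N$ precessing dipoles at arbitrary
positions in an arbitrary homogeneous field. They are generated by the energy and, for axial
systems, by the axial angular momentum. The solvability found in \cite{SSHL} persists for unequal
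dipoles and for an axial field. Integrability by algebraic integrals is lost under any transverse
field and, subject to our assumption on the $g_j$, under the addition of any further dipole. As a
consequence for thermodynamics, every stationary ensemble $e^{-F}$ with polynomial $F$ depends only
on $H$ and, in the axial case, on $M$.

Two questions remain open. First, we have not treated straight chains of three or more dipoles with
different gyromagnetic factors. Only Lemma \ref{L:ex} would have to be extended to cover them.
Second, the theorem does not exclude non-algebraic integrals that are smooth or real analytic on a
single product of spheres, and it does not imply ergodicity or positive Lyapunov exponents. Such
statements would require information on the real trajectories that our complex methods do not give.

\appendix

\section{Monodromy of hypergeometric systems}\label{app:A}

Analytic continuation along a closed path in ${\mathbb C}\setminus\{0,1\}$ acts linearly on the
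solutions of \eqref{hyp}. The resulting matrices form the monodromy group, which lies in $\SL$
because the system is traceless. It is generated by matrices $T_1,T_2,T_3$ for loops around
$w=1,0,\infty$, which can be chosen such that $T_1T_2T_3=1$. The eigenvalues of $T_a$ are
$e^{\pm i\pi\theta_a}$. The Zariski closure $\Gamma$ is the smallest algebraic group containing
these matrices.

By the classification in \cite{K86}, a proper algebraic subgroup of $\SL$ has a common eigenvector,
or is conjugate to a group of diagonal and antidiagonal matrices, or is a binary tetrahedral,
octahedral or icosahedral group. Hence $\Gamma=\SL$ unless one of the following holds:
\begin{enumerate}
\item[(A)] $\theta_3^2=(\theta_1+\varepsilon\theta_2+n)^2$ with $\varepsilon=\pm1$ and an even
integer $n$;
\item[(B)] two of the $\theta_a$ lie in $\frac12+{\mathbb Z}$;
\item[(C)] all $\theta_a$ are rational with denominators at most $5$.
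\end{enumerate}
Indeed, on a common eigenvector the three eigenvalues have product $1$, which gives (A). In the
second case, if there is no common eigenvector, two of the $T_a$ are antidiagonal and thus
traceless, which gives (B). In the three finite groups every element has order at most $5$ modulo
$\pm1$, which gives (C). This is a weak form of Kimura's theorem \cite{K69}.

\section{Exponents and monodromy of one test dipole}\label{app:B}

Put $u_a=\bn_a\cdot\bc_a$. Since $\bc_a\cdot\bc_a=0$, we have
$(A_{aj}\bc_a)^2=-6u_a^2+9u_a^2=3u_a^2$, which is \eqref{th12}. Next, $\bc_1\cdot\bc_2=3$ by
\eqref{null}. From $r_1\bn_1=r_2\bn_2+\be$ and $\be\cdot\bc_a=1$ we get
\[
\bn_1\cdot\bc_2=\frac{r_2u_2+1}{r_1},\qquad \bn_2\cdot\bc_1=\frac{r_1u_1-1}{r_2},\qquad
\bn_1\cdot\bn_2=\frac{r_1^2+r_2^2-1}{2r_1r_2}.
\]
Therefore
\begin{equation}\label{bb}
\frac{\bb_1\cdot\bb_2}{\kappa_1\kappa_2}
=1-u_1\,\bn_1\cdot\bc_2-u_2\,\bn_2\cdot\bc_1+3u_1u_2\,\bn_1\cdot\bn_2
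=1-\frac{u_1}{r_1}+\frac{u_2}{r_2}-Xu_1u_2 ,
\end{equation}
which gives \eqref{th3}. For a dipole on the axis, \eqref{bb} equals $2$. In that case, up to
irrelevant signs,
\begin{equation}\label{axis}
\theta_1=\kappa_1,\qquad\theta_2=\kappa_2,\qquad
\theta_3^2=\kappa_1^2+\kappa_2^2-4\kappa_1\kappa_2 .
\end{equation}

\begin{lemma}\label{L:SL}
For generic $\xi$ we have $\Gamma_j=\SL$ in each of the following cases:
\begin{enumerate}
\item[(a)] dipole $j$ is off the axis of the pair;
\item[(b)] dipole $j$ is on the axis, at distance $s\ge1$ from the nearer member of the pair, and
$g_1=g_2=g_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho>0$ be the distance of the dipole from the axis and $\varphi$ its azimuth. With
$\xi_1=q_0\xi$ and $\xi_2=\xi$,
\begin{equation}\label{off}
\theta_a=\kappa_a\Big(n_a^z+\frac{\rho}{2r_a}\big(e^{i\varphi}\xi_a^{-1}-e^{-i\varphi}\xi_a\big)\Big),
\qquad a=1,2 .
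\end{equation}
For generic $\xi$ neither $\theta_1$ nor $\theta_2$ is rational. This excludes (B) and (C).

If (A) held for uncountably many $\xi$, it would hold identically in $\xi$ for some $\varepsilon$
and $n$. The Laurent polynomials $1,\theta_1,\theta_2,\theta_1\theta_2$ are linearly independent,
because $q_0^2\ne1$ and only the last one contains $\xi^2$. Comparison with \eqref{th3} gives
\[
X=\varepsilon,\qquad n=\kappa_2/r_1,\qquad \varepsilon n=-\kappa_1/r_2,\qquad
n^2=-2\kappa_1\kappa_2 .
\]
The last three equations imply $2\varepsilon r_1r_2=1$, so $\varepsilon=1$. Now $X=1$ gives
$r_1^2+r_2^2=2$, and thus $|r_1-r_2|=1$. But then the dipole lies on the axis.

(b) By \eqref{axis}, $\theta_1$ and $\theta_2$ are the numbers $\lambda=s^{-3}\le1$ and
$\mu=(1+s)^{-3}\le1/8$ in some order, and $\theta_3^2<(\lambda-\mu)^2$. The bound $0<\mu\le1/8$
excludes (C). Case (B) would require $\lambda=1/2$ and $\theta_3^2\ge1/4$, which is impossible. In
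case (A), $\theta_3$ is real. Then $|\theta_3|<\lambda-\mu$, so all four numbers
$\lambda\pm\mu\pm\theta_3$ lie in the open interval $(0,2)$. None of them is an even integer, which
excludes (A).
\end{proof}

\section{Existence of a removable dipole}\label{app:C}

Here we prove Lemma \ref{L:ex}. Unprimed quantities refer to dipole $k$, and primed ones to another
test dipole $j$.

\subsection{Non-collinear systems}

For $N=3$, condition (R2) is empty and Lemma \ref{L:SL}(a) applies. Let $N\ge4$. Take for $1,2$ the
end points of an edge of the convex hull of the positions, such that at least two dipoles are off
the line through this edge. Such an edge exists. For if only one dipole is off the line of some
edge, then the hull is a triangle, and each of its other two edges misses $N-2\geq2$ dipoles. Let
$k$ be any dipole off the line. The remaining system is not collinear, and (R1) holds by Lemma
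\ref{L:SL}(a).

Suppose that (R2) fails for uncountably many $\xi$. Then there are a dipole $j$, signs
$\varepsilon_a$ and integers $m_a$ such that $\theta_a'=\varepsilon_a\theta_a+m_a$, $a=1,2,3$, for
infinitely many $\xi$. For $a=1,2$ these are identities between Laurent polynomials. In particular,
$\theta_1'$ is not constant, so $j$ is off the axis. For $a=3$ we obtain the identity
$(\theta_3'^2-\theta_3^2-m_3^2)^2=4m_3^2\theta_3^2$. It implies
$\theta_3'^2-\theta_3^2=O(\xi)$ for $\xi\to\infty$.

Let $t_a\ne0$ be the coefficient of $\xi$ in \eqref{off}. Then $t_a'=\varepsilon_at_a$ and
\[
\frac{t_1}{t_2}=q_0\,\frac{g_1}{g_2}\Big(\frac{r_2}{r_1}\Big)^4 .
\]
The same formula holds for $j$. Hence $\varepsilon_1=\varepsilon_2$ and $r_1'/r_2'=r_1/r_2$. The
coefficient of $\xi^2$ in $\theta_3^2$ is $t_1^2+t_2^2+2Xt_1t_2$, so $X'=X$. Since
\[
2X=\frac{3}{r_1r_2}-\frac{r_1}{r_2}-\frac{r_2}{r_1},
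\]
it follows that $r_1'=r_1$ and $r_2'=r_2$. Moreover, $t_2'=\pm t_2$ gives
$e^{i\varphi'}=\pm e^{i\varphi}$. As $j\ne k$, the two dipoles are related by a rotation through
$\pi$ about the axis, so their midpoint lies on the edge. An edge is a face of the convex hull, and
therefore both dipoles lie on it. This contradicts the choice of $k$.

\subsection{Collinear systems}

Now all $g_j$ are equal. Take for $1,2$ a pair of smallest distance. Every other dipole has distance
at least $1$ from the nearer member of the pair. Choose $k$ such that this distance $s$ is maximal.
Then (R1) holds by Lemma \ref{L:SL}(b). Since \eqref{axis} is symmetric in $1$ and $2$, we may assume
that $k$ lies beyond dipole $2$, so that
\[
\theta_1=(1+s)^{-3},\qquad\theta_2=s^{-3}.
\]
If $j$ is on the same side, then $\theta_1$ and $\theta_1'$ are distinct numbers in $(0,1/8]$, and
(R2) holds for $j$.

Let $j$ be on the other side, at distance $s'\le s$. Then $\theta_1'=s'^{-3}$ and
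$\theta_2'=(1+s')^{-3}$. Suppose that (R2) fails for $j$. Since $0<\theta_1<\theta_1'\le1$, we must
have $\theta_1+\theta_1'=1$. Thus $\theta_1'\ge7/8>4\theta_2'$. This implies $s'<2$ and, by
\eqref{axis}, that $\theta_3'$ is real. Moreover, either $\theta_2=\theta_2'$ or
$\theta_2+\theta_2'=1$.

In the first case $s=1+s'\ge2$, so $y=\theta_1/\theta_2$ lies in $[8/27,1)$. Then
$\theta_3^2=\theta_2^2(y^2-4y+1)<0$. So $\theta_3$ is not real and (R2) holds, a contradiction.

In the second case $\theta_2-\theta_1=\theta_1'-\theta_2'$. The function $s^{-3}-(1+s)^{-3}$ is
strictly decreasing, so $s=s'<2$. All gaps are at least $1$ and $s$ is maximal. Hence the system
consists of exactly four dipoles, at $-s$, $0$, $1$ and $1+s$. For this system we make a different
choice. Let $1$ and $2$ be the dipoles at $-s$ and $0$, and let $k$ be the one at $1+s$. Since
$(1+s)/s>1$, Lemma \ref{L:SL}(b) gives (R1). The exponents $\theta_1=\big(s/(1+2s)\big)^3$ and
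$\theta_1'=\big(s/(1+s)\big)^3$ are distinct numbers in $(0,1/2)$, which gives (R2).
\hfill$\square$

\end{document}
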